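\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathbb S_d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Real Hurwitz numbers in high genus]{Real Hurwitz numbers in high genus: a mass formula, sharp bounds and the topology of the real locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

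\begin{document}

\begin{abstract}
We determine real Hurwitz numbers of the projective line asymptotically and uniformly in the degree $d$. The ramification profiles and the positions of the branch points are arbitrary, provided that there are at least a constant times $d\log d$ simple real branch points. Up to an exponentially small relative error, the count equals a mass built from local data, and the same mass governs the real loci of the covers. We give two applications. First, for bounded ramification we find the minimum and the maximum of the count over all positions of the branch points, up to subexponential factors. Second, we find the topological type of a typical real cover of large degree and genus $g$: it has about $3g/2d$ ovals, and for simple covers the degrees of the ovals obey an explicit law with a transition at $g\asymp d^2$.
\end{abstract}

\maketitle

\section{Introduction}

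This paper counts real covers of the projective line with many real branch points and describes their real loci.

A complex Hurwitz number is the number of degree $d$ covers of $\P^1$ with prescribed ramification profiles over prescribed points. It does not depend on where the points are, and it can be computed from the characters of the symmetric group $\Sd$. When many branch points are \emph{simple}, i.e.\ have profile $(2,1^{d-2})$, the two linear characters dominate. For fixed $d$ this goes back to Hurwitz. Uniformly in $d$, it is a statement about the mixing time of random transpositions \cite{DS81}, and Louf and Teyssier \cite{LT26} use mixing times to obtain the asymptotics of double Hurwitz numbers for $2g/d-\log d\to\infty$.

Real Hurwitz numbers are harder in two respects. They depend on the order of the real branch points, and the covers have a real locus whose topology is not determined by the branch data. The numbers can be written as counts of tuples of permutations \cite{Cad05}, and computed by topological field theory \cite{AN06}, by cut-and-join equations \cite{KLN18} or tropically \cite{GMR16,MR15}. Signed counts give lower bounds that hold in every position for polynomials \cite{IZ18} and for simple rational functions \cite{ER17}. Tropical lower bounds show that real and complex double Hurwitz numbers are logarithmically equivalent in fixed genus \cite{Rau19,Din20}. For large genus, Ding, Li, Liu and Yan \cite{DLLY26} prove lower bounds which give the order of magnitude of the logarithm. They ask for an invariant that yields precise estimates when triple branch points are present.

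We start from the observation of Guay-Paquet, Markwig and Rau \cite[section 5]{GMR16} that a real cover is a walk on the involutions of $\Sd$. Our main result is a \emph{mass formula} (theorem \ref{thm-mass}). To a partition $\lambda$ of $d$ we attach an explicit matrix $M_\lambda$ of size $\lfloor d/2\rfloor+1$. If the branch points are real, have profiles $\lambda_1,\dots,\lambda_N$ in this cyclic order, and $r\geq 10^5d\log d$ of them are simple, then the number of real covers is
\[
 \frac1{d!}\tr(M_{\lambda_1}\cdots M_{\lambda_N})\cdot\Big(1+O\big(e^{-r/(10^4d)}\big)\Big).
\]
Conjugate pairs of branch points may be added, and many other profiles can take the place of the simple ones. The formula also holds, in total variation, for the count refined by the real locus. It implies that a real cover exists as soon as there is no local obstruction. We apply it in two directions:
\begin{enumerate}
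\item We determine how the count depends on the position of the branch points. For profiles with bounded ramification, it is smallest when the different profiles are evenly interleaved and largest when equal profiles are grouped. Theorem \ref{thm-extremal} gives both values up to a factor $e^{o(g)}$. In high genus, this provides the precise estimate asked for in \cite{DLLY26}.
\item We count covers by topological type (theorem \ref{thm-types}). Let $d\to\infty$ and $g/(d\log d)\to\infty$. Whatever the profiles over $0$ and $\infty$, almost all covers counted in \cite{GMR16} have $(1+o(1))\,3g/2d$ ovals (theorem \ref{thm-ovals}). For simple covers, the nonzero degrees of the ovals are distributed like the cycle lengths of a uniform permutation of random size. For $\ell\equiv d \bmod 2$, this size is at least $\ell$ with probability $\exp(-9g\ell(\ell-1)/4d^2)+o(1)$ (theorem \ref{thm-degrees}).
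\end{enumerate}

The operators attached to real branch points do not commute, so the mass formula cannot be read off from characters. Instead, we use the symmetries of the walk that change the cover but keep its real locus. They give rise to a product of random orthogonal projections, and we show that this product contracts. The final Fourier estimate follows \cite{DS81}, and lemma \ref{lem-contract} is a comparison argument in the spirit of \cite{DSC93}. We have not optimized the constants. Our method says nothing when there are $o(d\log d)$ branch points, and the mass formula can fail there (remark \ref{rem-sharp}).

Section \ref{sec-real} sets up the count and its local model. The mass formula is proved in section \ref{sec-mass}. Section \ref{sec-position} treats the position of the branch points, and section \ref{sec-topology} the real locus. The letters $c$ and $C$ denote positive constants that may change from line to line.

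\section{Real Hurwitz numbers and their local model}\label{sec-real}

In this section we define the count and the mass, and express both in terms of involutions. Throughout, $d\geq3$.

\begin{definition}[Real Hurwitz numbers]
\emph{Branch data} $\Lambda$ consist of points $p_1,\dots,p_N\in\P^1_\R$ in cyclic order with partitions $\lambda_1,\dots,\lambda_N\neq(1^d)$ of $d$, and of $s\geq0$ pairs of non-real conjugate points with partitions $\eta_1,\dots,\eta_s$. A \emph{real cover} is a degree $d$ map $\pi:X\to\P^1$ from a smooth connected projective curve, together with an antiholomorphic involution $\varphi$ of $X$ that lifts complex conjugation. The \emph{real Hurwitz number} $H(\Lambda)$ counts real covers which have the given profiles and are unramified elsewhere, with weight $1/|\Aut(\pi,\varphi)|$. A \emph{random} cover is chosen with probability proportional to this weight.
\end{definition}

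If the profiles are $\mu$ and $\nu$ over $0$ and $\infty$, and all other branch points are simple and positive, then $H(\Lambda)$ is the number $\tilde H_g(\mu,\nu)$ of \cite{GMR16}.

\begin{definition}[Types and the mass]
The \emph{type} $\theta$ of a real branch point records, for each local degree $j$, the number $c_j$ of conjugate pairs of preimages, the number $o_j$ of real preimages if $j$ is odd, and the numbers $u_j$ of local maxima and $v_j$ of local minima of $\pi|_{X(\R)}$ if $j$ is even. The \emph{level} of an arc between consecutive real branch points is the number of real preimages of any of its points. Thus the levels to the left and to the right of a point of type $\theta$ are
\[
 n^-(\theta)=\sum o_j+2\sum u_j,\qquad n^+(\theta)=\sum o_j+2\sum v_j .
\]
For a type $\theta$ and a level $n=d-2m$, put
\[
 |\Aut\theta|=\prod_{j\text{ odd}}o_j!\prod_{j\text{ even}}2^{u_j}u_j!\,2^{v_j}v_j!\prod_j(2j)^{c_j}c_j!,\qquad z(n)=n!\,2^m m!.
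\]
Let $M_\lambda(n,n')$ be the sum of $z(n)/|\Aut\theta|$ over all types $\theta$ with profile $\lambda$, $n^-(\theta)=n$ and $n^+(\theta)=n'$. With $K_\eta\subset\Sd$ the conjugacy class of cycle type $\eta$, the \emph{mass} of $\Lambda$ is
\[
 H^*(\Lambda)=\frac{|K_{\eta_1}|\cdots|K_{\eta_s}|}{d!}\,\tr(M_{\lambda_1}\cdots M_{\lambda_N}).
\]
\end{definition}

\begin{example}\label{ex-matrices}
For a simple branch point, the nonzero entries are
\[
 M(n,n-2)=\binom n2,\qquad M(n,n+2)=\frac{d-n}2 .
\]
For the profile $(3,1^{d-3})$, the matrix is diagonal with entries $n(d-n)$.
\end{example}

\begin{definition}[The local model]
The \emph{real part} $R$ of a cover consists of its types and of the map $X(\R)\to\P^1_\R$ with its local degrees, up to homeomorphisms over $\P^1_\R$. Let $H(\Lambda;R)$ be the contribution to $H(\Lambda)$ of the covers with real part $R$.

Call types $\theta_1,\dots,\theta_N$ with profiles $\lambda_1,\dots,\lambda_N$ \emph{compatible} if $n^+(\theta_t)=n^-(\theta_{t+1})$ for all $t$ modulo $N$. The \emph{local model} is the following random real part. Choose compatible types with probability proportional to $\prod_t z(n^-(\theta_t))/|\Aut\theta_t|$. Draw the real branches near each $p_t$ as prescribed by $\theta_t$. Then join the loose ends over each arc by a uniformly random bijection, independently for the different arcs. We write $H^*(\Lambda;R)$ for $H^*(\Lambda)$ times the probability of $R$. If there are no compatible types, all these masses are zero.
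\end{definition}

As in \cite[section 5]{GMR16}, we view an involution $\gamma\in\Sd$ (possibly the identity) as a matching. We call its $2$-cycles \emph{pairs}, and the number of its fixed points its \emph{level}. The union of two matchings $\gamma,\gamma'$ consists of alternating paths and cycles, and this gives the \emph{step} $(\gamma,\gamma')$ a type. A cycle with $2j$ vertices stands for a conjugate pair of points of local degree $j$. A path with $j$ vertices stands for a real point of local degree $j$, and its two ends stand for the two real half-branches. For even $j$, the point is a maximum if the ends are fixed by $\gamma$ and a minimum if they are fixed by $\gamma'$. The steps of type $\theta$ form a single orbit under conjugation, with stabilizers of order $|\Aut\theta|$. The centralizer $Z(\gamma)$ of an involution of level $n$ has order $z(n)$.

Let $\Omega$ be the set of tuples $(\gamma_0,\dots,\gamma_N,\sigma)$ in $\Sd$ such that the $\gamma_t$ are involutions, $\gamma_t\gamma_{t-1}$ has cycle type $\lambda_t$, and $\gamma_0=\sigma\gamma_N\sigma^{-1}$. We call $(\gamma_{t-1},\gamma_t)$ the step $t$. A tuple has a real part: the fixed points of $\gamma_t$ are the strands over the arc following $p_t$, the steps say how they meet over the branch points, and $\sigma$ identifies the fixed points of $\gamma_N$ with those of $\gamma_0$. The next lemma is a form of the usual monodromy description, see \cite{Cad05,GMR16}.

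\begin{lemma}\label{lem-tuples}
The weighted number of possibly disconnected real covers with data $\Lambda$ and real part $R$ is $1/d!$ times the number of choices of $\sigma_i\in K_{\eta_i}$ for $i=1,\dots,s$ and of a tuple in $\Omega$ with real part $R$ and $\sigma=\sigma_1\cdots\sigma_s$. The cover is connected if the $\gamma_t$ generate a transitive group and one of them has a fixed point.
\end{lemma}

\begin{proof}
Cut the upper half-plane along paths from a point between $p_N$ and $p_1$ to the $s$ branch points inside it, and number the sheets over the cut half-plane. Over the successive boundary arcs, $\varphi$ acts on the numbered sheets by involutions $\gamma_0,\dots,\gamma_N$. The monodromy around $p_t$ is $\gamma_t\gamma_{t-1}$ or its inverse. Let the $\sigma_i$ be the gluings along the cuts. Since $\gamma_N$ and $\gamma_0$ describe $\varphi$ over the same arc, before and after crossing the cuts, we have $\gamma_0=\sigma\gamma_N\sigma^{-1}$.

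Conversely, the $\sigma_i$ define a cover of the upper half-plane. Gluing it to its mirror image by means of the $\gamma_t$ recovers $(\pi,\varphi)$. Each cover has $d!/|\Aut(\pi,\varphi)|$ inequivalent numberings.

If the $\gamma_t$ generate a transitive group, then $X/\varphi$ is connected. So $X$ is connected or has two components exchanged by $\varphi$, and a real point excludes the second case.
\end{proof}

\begin{construction}[Twisting]\label{con-twist}
For $0\leq t\leq N$ and $b\in Z(\gamma_t)$, replace $\gamma_i$ by $b^{-1}\gamma_ib$ for all $i\geq t$, and $\sigma$ by $\sigma b$. The new tuple lies in $\Omega$. It has the same types and the same $\gamma_0,\dots,\gamma_t$. Its real part is obtained by reconnecting the strands over the arc of $\gamma_t$ according to the action of $b$ on the fixed points of $\gamma_t$. In particular, the real part does not change if $b$ lies in
\[
 B(\gamma_t)=\{b\in Z(\gamma_t)\mid b\text{ fixes every fixed point of }\gamma_t\}.
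\]
Twisting by $b^{-1}$ undoes the twist by $b$. Hence twisting by a uniformly random element of $Z(\gamma_t)$, or of $B(\gamma_t)$, preserves the uniform measure on $\Omega$.
\end{construction}

\begin{lemma}\label{lem-omega}
We have $|\Omega|=d!\tr(M_{\lambda_1}\cdots M_{\lambda_N})$, and the real part of a uniformly random element of $\Omega$ follows the local model. Given the types, $(\gamma_t)$ is a Markov chain in either direction, in which each step is uniform among those of the prescribed type.
\end{lemma}

\begin{proof}
Fix compatible types $\theta_t$, and let $n_t$ be the levels. There are $d!/z(n_0)$ choices for $\gamma_0$, then $z(n_{t-1})/|\Aut\theta_t|$ choices for each $\gamma_t$, and finally $z(n_0)$ choices for $\sigma$. This gives $|\Omega|$, the law of the types and the Markov property, and the same count works from right to left. Twisting by uniform elements of $Z(\gamma_t)$ for $t=1,\dots,N$ shows that the strands are joined by independent uniform bijections.
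\end{proof}

\section{The mass formula}\label{sec-mass}

By lemmas \ref{lem-tuples} and \ref{lem-omega}, we have to prove two things about a uniformly random element of $\Omega$. The permutation $\sigma$ is nearly uniform and nearly independent of the real part, and the $\gamma_t$ almost always generate a transitive group. Both will follow from one estimate.

\begin{definition}[Active branch points]
A real branch point is \emph{active} if it is simple, or if some part $j\geq3$ occurs in its profile an odd number of times.
\end{definition}

In the second case, every type with this profile contains a real point of local degree at least $3$.

\subsection{Projections attached to involutions}

Let $G$ be the group of signed permutations of $\{1,\dots,d\}$ with an even number of sign changes, and write $\epsilon_i$ for the sign change at $i$. The reflections of $G$ are $s^+_{ij}=(i\;j)$ and $s^-_{ij}=(i\;j)\epsilon_i\epsilon_j$. Let $\hat B(\gamma)\subset G$ be generated by $B(\gamma)$ and by the elements $\epsilon_i\epsilon_j$ for the pairs $\{i,j\}$ of $\gamma$. If $\gamma'\subset\gamma$ as matchings, then $\hat B(\gamma')\subset\hat B(\gamma)$.

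Fix a finite-dimensional unitary representation $V$ of $G$ on which the average of all reflections acts as a scalar $1-\delta$. Then
\begin{equation}\label{eq-gap}
 \text{the average of }\|s^\pm_{ij}v-v\|^2\text{ over all reflections equals }2\delta\|v\|^2 .
\end{equation}
Let $P_\gamma$ be the orthogonal projection onto the $\hat B(\gamma)$-invariant vectors. The function $h\mapsto\|hv-v\|$ is subadditive on $G$, and
\begin{equation}\label{eq-near}
 \|hv-v\|\leq2\|v-P_\gamma v\|\qquad\text{for }h\in\hat B(\gamma).
\end{equation}

We call a step $(\gamma,\gamma')$ \emph{contracting} if one of the following holds:
\begin{enumerate}
\item $\gamma$ has level at least $3$, and $\gamma'$ is obtained from $\gamma$ by adding one pair;
\item some pair of $\gamma'$ contains exactly one fixed point of $\gamma$.
\end{enumerate}
This depends only on the type of the step.

\begin{lemma}\label{lem-contract}
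Let $P_\gamma v=v$, and let $\gamma'$ be uniform among the involutions for which $(\gamma,\gamma')$ has a given contracting type. Then $\E\|P_{\gamma'}v\|^2\leq(1-\delta/162)\|v\|^2$.
\end{lemma}

\begin{proof}
Put $e(\gamma')=\|v-P_{\gamma'}v\|$, $\varepsilon^2=\E\,e(\gamma')^2$ and $D(i,j)=\max_\pm\|s^\pm_{ij}v-v\|$. We show that the quadratic mean of $D(i,j)$ over all $i\neq j$ is at most $18\varepsilon$. Then \eqref{eq-gap} gives $2\delta\|v\|^2\leq324\varepsilon^2$, and the lemma follows from $\E\|P_{\gamma'}v\|^2=\|v\|^2-\varepsilon^2$.

If $\gamma=\id$, we are in case (a) and \eqref{eq-near} gives the bound $2\varepsilon$. So assume $\gamma\neq\id$. The group $B(\gamma)$ fixes $v$ and is transitive on the points moved by $\gamma$. Thus for a fixed point $k$ and a moved point $a$, the number $D(k):=D(a,k)$ does not depend on $a$. We claim that its quadratic mean over $k$ is at most $6\varepsilon$.

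In case (b), choose uniformly a pair $\{a,k\}$ of $\gamma'$ with $k$ fixed and $a$ moved by $\gamma$. By symmetry $k$ is uniform, and $D(k)\leq2e(\gamma')$ by \eqref{eq-near}. In case (a), choose distinct fixed points $i,j,k$ uniformly. Some $h\in B(\gamma\,(i\;j))$ sends $i$ to $a$. It fixes $k$, so $s^\pm_{ak}=hs^\pm_{ik}h^{-1}$ and
\[
 D(k)\leq4e\big(\gamma\,(i\;j)\big)+2e\big(\gamma\,(i\;k)\big).
\]
The claim follows from Minkowski's inequality.

For any distinct $i,j,l$ we have $s^\pm_{ij}=(i\;l)s^\pm_{lj}(i\;l)$, so $D(i,j)\leq2D(i,l)+D(l,j)$. Hence $D(a,a')\leq3D(k)$ and $D(k,k')\leq2D(k)+D(k')$ for moved points $a,a'$ and fixed points $k,k'$. On each of the three kinds of two-element sets, $D$ therefore has quadratic mean at most $18\varepsilon$.
\end{proof}

\begin{lemma}\label{lem-perfect}
Let $\gamma$ have level $0$ and let $P_\gamma v=v$. If $\gamma'$ has a pair which is not a pair of $\gamma$, then $\|P_{\gamma'}v\|^2\leq(1-\delta/2)\|v\|^2$.
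\end{lemma}

\begin{proof}
The group $B(\gamma)$ is transitive on the two-element sets which are not pairs of $\gamma$. So each reflection lies in $\hat B(\gamma)$, or is conjugate under $B(\gamma)$ to an element of $\hat B(\gamma')$. By \eqref{eq-gap} and \eqref{eq-near}, $2\delta\|v\|^2\leq4\|v-P_{\gamma'}v\|^2$.
\end{proof}

\subsection{Contraction along the walk}

From now on, probabilities in this section refer to the uniform measure on $\Omega$, assumed nonempty. We write $P_t=P_{\gamma_t}$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{prop-product}
If $r'\geq12$ of the steps $t_0+1,\dots,t_1$ are active, then
\[
 \E\,\|P_{t_1}\cdots P_{t_0}\|_2^2\leq\dim V\cdot\exp\Big(-\frac{\delta(r'-12)}{1296}\Big).
\]
\end{proposition}

\begin{proof}
Put $q=1-\delta/162$. We first condition on the types. Among the steps in question, let $F^+$ be the number of contracting ones, and let $E^+$ be the number of non-simple ones that start at level $0$. Define $F^-$ and $E^-$ in the same way for the reversed walk. Fix a unit vector $v$ and put $v_t=P_t\cdots P_{t_0}v$. The norms $\|v_t\|$ do not increase, so lemmas \ref{lem-omega} and \ref{lem-contract} give $\E\|v_{t_1}\|^2\leq q^{F^+}$.

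Next let $\gamma_t$ have level $0$, and let the step $t+1$ be non-simple. Let $t'>t$ be the first time at which $\gamma_{t'}$ has a \emph{new} pair, i.e.\ one that is not a pair of $\gamma_{t'-1}$. This time is determined by the types, and it is not later than the next visit to level $0$. For $t\leq i<t'$ we have $\gamma_i\subset\gamma_t$, and so $v_{t'-1}=v_t$. There are two cases, depending on the type of the step $t'$.
\begin{itemize}
\item Some new pair contains a point moved by $\gamma_{t'-1}$. Then it is not a pair of $\gamma_t$.
\item All new pairs consist of fixed points of $\gamma_{t'-1}$. Then $t'>t+1$, and the step $t+1$ has removed at least two pairs. So $\gamma_{t'-1}$ has level $n\geq4$. A randomly chosen new pair is uniform among the two-element sets of fixed points, so it belongs to $\gamma_t$ with probability $1/(n-1)\leq1/3$.
\end{itemize}
By lemma \ref{lem-perfect}, the step $t'$ multiplies the expected squared norm by at most $1-\delta/3\leq q$. Different $t$ give different $t'$, and $t'\leq t_1$ except possibly for the last $t$. Hence $\E\|v_{t_1}\|^2\leq q^{E^+-1}$.

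We sum over an orthonormal basis, and apply the same argument to the adjoint product. With $x=q^{1/4}$ and $S=F^++F^-+E^++E^-$, we get
\begin{equation}\label{eq-score}
 \E\big[\|P_{t_1}\cdots P_{t_0}\|_2^2\;\big|\;\text{types}\big]\leq\dim V\cdot x^{S-4}.
\end{equation}

It remains to show that $S$ is usually large. An active non-simple step contains a path with at least three vertices. An end edge of this path shows that the step is contracting in one of the two directions. A simple step is contracting in one direction unless it joins the levels $0$ and $2$. In that case consider its involution $\gamma_t$ of level $0$. Either $t\in\{t_0,t_1\}$, or the other step at $\gamma_t$ is non-simple and contributes to $E^+$ or $E^-$, or both steps at $\gamma_t$ are simple. If the last alternative holds for $Y$ values of $t$, then $S\geq r'-2-2Y$.

For odd $d$ we have $Y=0$. For even $d$, call $t$ with $t_0<t<t_1$ a \emph{site} if the steps $t$ and $t+1$ are simple and $\gamma_{t-1}$, $\gamma_{t+1}$ have level $2$. The level at a site is $0$ or $4$, and there are at most $r'/2$ sites. Condition on the set of sites and on the types of all steps not adjacent to a site. By example \ref{ex-matrices}, the levels at the sites are then independent, with weight $d/2$ for level $0$ and weight $3(d-2)$ for level $4$. So each is $0$ with probability at most $1/4$. Since $\frac34+\frac14x^{-2}\leq x^{-1}$ for $\frac13\leq x\leq1$, we obtain $\E\,x^{-2Y}\leq x^{-r'/2}$. The expectation of \eqref{eq-score} is therefore at most $\dim V\cdot x^{r'/2-6}=\dim V\cdot q^{(r'-12)/8}$.
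\end{proof}

\subsection{The main theorem}

We now apply proposition \ref{prop-product} to two families of representations.

\begin{theorem}[Mass formula for real Hurwitz numbers]\label{thm-mass}
Let $\Lambda$ be any branch data of degree $d\geq3$ with $r\geq10^5d\log d$ active real branch points. Then
\[
 \sum_R\big|H(\Lambda;R)-H^*(\Lambda;R)\big|\leq e^{-r/(10^4d)}\,H^*(\Lambda).
\]
In particular, $|H(\Lambda)-H^*(\Lambda)|\leq e^{-r/(10^4d)}H^*(\Lambda)$.
\end{theorem}

\begin{proof}
If $\Omega$ is empty, both sides vanish. Otherwise choose $T$ such that the steps $1,\dots,T$ and the steps $T+1,\dots,N$ each include at least $(r-1)/2$ active ones. If $\delta\geq k/d$, proposition \ref{prop-product} gives
\begin{equation}\label{eq-halves}
 \E\|P_T\cdots P_0\|_2,\quad\E\|P_N\cdots P_T\|_2\;\leq\;\sqrt{\dim V}\;e^{-kr/(6000d)}.
\end{equation}
Put $y=d^2e^{-r/(6000d)}$. The hypothesis on $r$ implies $4y\leq e^{-r/(10^4d)}$.

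\emph{Equidistribution of $\sigma$.} Let $\rho_\kappa$ be the irreducible representation of $\Sd$ given by a partition $\kappa$ with first part $d-k$, viewed as a representation of $G$. By Frobenius' formula for the character of a transposition (see \cite{DS81}),
\[
 1-\delta=\binom d2^{-1}\sum_{(i,j)\in\kappa}(j-i)\leq\frac{d-k-1}{d-1},
\]
so $\delta\geq k/d$. A standard tableau is determined by its entries below the first row. Therefore the sum of $(\dim\rho_\kappa)^2$ over all such $\kappa$ is at most $\binom dk^2k!\leq d^{2k}$.

Let $W=(R,\gamma_0,\dots,\gamma_T)$, where $R$ is the real part, and fix $\sigma_0\in\Sd$. Twist successively at $t=N,N-1,\dots,T$ by independent uniform elements $b_t\in B(\gamma_t)$. This preserves the measure and $W$, and it replaces $\sigma$ by $\sigma b_N\cdots b_T$. The average of $\rho_\kappa(b_t)$ is $P_t$, so Fourier inversion gives
\[
 d!\,\Pr(W=w,\ \sigma=\sigma_0)=\sum_\kappa\dim\rho_\kappa\cdot\E\Big[\mathbf 1_{W=w}\tr\big(\rho_\kappa(\sigma_0^{-1}\sigma)P_N\cdots P_T\big)\Big].
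\]
The trivial representation contributes $\Pr(W=w)$. For the others we use $|\tr A|\leq\sqrt{\dim\rho_\kappa}\,\|A\|_2$ and \eqref{eq-halves}, and find
\begin{equation}\label{eq-equi}
 \sum_w\big|d!\,\Pr(W=w,\ \sigma=\sigma_0)-\Pr(W=w)\big|\leq\sum_{k\geq1}y^k=\frac y{1-y}.
\end{equation}

\emph{Transitivity.} For $1\leq k\leq d/2$, let $V$ have the $k$-element subsets of $\{1,\dots,d\}$ as an orthonormal basis. Permutations permute the subsets, and $\epsilon_i$ changes the sign of those which contain $i$. The operator $\frac12(s^+_{ij}+s^-_{ij})$ kills a subset if it contains exactly one of $i,j$, and fixes it otherwise. Hence $\delta=k(d-k)/\binom d2\geq k/d$.

Let $\Pi_t$ be the projection onto the span of the $\gamma_t$-invariant subsets, and let $u$ be the sum of all basis vectors. The number of $k$-element subsets invariant under $\gamma_0,\dots,\gamma_T$ is $\langle u,\Pi_T\cdots\Pi_0u\rangle$. Since $u$ is $\Sd$-invariant, twisting at $t=T,\dots,0$ turns this into $\langle u,\Pi_Tb_T\cdots\Pi_0b_0u\rangle$. The average of $\Pi_tb_t$ over $b_t\in B(\gamma_t)$ is $P_t$. By \eqref{eq-halves}, the expected number of invariant subsets is
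\[
 \E\langle u,P_T\cdots P_0u\rangle\leq\binom dk^{3/2}e^{-kr/(6000d)}\leq y^k .
\]
So the event $I$ that $\gamma_0,\dots,\gamma_T$ generate an intransitive group has probability at most $y/(1-y)$. It depends only on $W$, so \eqref{eq-equi} gives $d!\Pr(I,\ \sigma=\sigma_0)\leq2y/(1-y)$.

\emph{Conclusion.} An active branch point has a real preimage, so some $\gamma_t$ has a fixed point. By lemma \ref{lem-tuples}, all covers coming from outside $I$ are connected. By lemmas \ref{lem-tuples} and \ref{lem-omega}, $H(\Lambda;R)/H^*(\Lambda)$ is the average over $\sigma_1,\dots,\sigma_s$ of
\[
 d!\,\Pr(\text{real part }R,\ \sigma=\sigma_1\cdots\sigma_s,\ \text{connected cover}).
\]
The total error, summed over $R$, is thus at most $3y/(1-y)\leq4y$.
\end{proof}

\begin{corollary}[Existence of real covers]
Under the hypothesis of theorem \ref{thm-mass}, a real cover with data $\Lambda$ exists if and only if there are compatible types. In that case the real part of a random cover follows the local model, up to an error $O(e^{-r/(10^4d)})$ in total variation.
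\end{corollary}

\begin{example}
For $N\geq10^5d\log d$ real branch points of profile $(3,1^{d-3})$, the number of real covers is $\frac1{d!}\sum_{n\equiv d\,(2)}\big(n(d-n)\big)^N$, with relative error at most $e^{-N/(10^4d)}$.
\end{example}

\begin{remark}\label{rem-sharp}
Neither the word ``active'' nor the order $d\log d$ can be dropped from the hypothesis. Let $d=2m+1\geq7$ and $s=0$, and let one branch point have profile $(d)$. This forces level $1$ on both of its sides.

Give all other branch points the profile $(3,3,1^{d-6})$. Then all levels are $1$, and $H^*(\Lambda)>0$. These steps keep the fixed point, while the step with profile $(d)$ changes it. So $H(\Lambda)=0$, however many branch points there are.

Now give $r=\lfloor\frac14d\log d\rfloor$ other branch points the profile $(3,1^{d-3})$ instead. Each of these steps replaces a uniformly random one of the $m$ pairs. The ratio $H(\Lambda)/H^*(\Lambda)$ is $d!/z(1)^2\leq d$ times the probability that the involutions before and after the $r$ steps multiply to a $d$-cycle. This requires every original pair to be replaced at some time. By the coupon collector bound, that has probability at most $(1-(1-1/m)^r)^m\leq e^{-c\sqrt d}$. So the ratio tends to $0$.
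\end{remark}

\section{The position of the branch points}\label{sec-position}

A lower bound which is independent of the position of the branch points can at best be the minimum of $H(\Lambda)$ over all cyclic orders. In this section we compute this minimum, and also the maximum, when the ramification over each point is bounded.

\begin{definition}
For a partition $\lambda$ of $d$, let $a=a(\lambda)$ be the number of parts larger than $1$, and let $b=b(\lambda)$ be $d$ minus the number of all parts. Let $\aut(\lambda)$ be the product of the factorials of the multiplicities of the parts larger than $1$. Put
\[
 f_\lambda(x)=\frac{x^{a}(d-x)^{b/2}}{\aut(\lambda)},\qquad 0\leq x\leq d .
\]
Let $q_\lambda$ be the law of a sum of independent uniform steps $\pm2$, one for each even part of $\lambda$.
\end{definition}

The matrices $\tilde M_\lambda(n,n')=\sqrt{z(n')/z(n)}\,M_\lambda(n,n')$ are simultaneously conjugate to the $M_\lambda$, so they give the same masses.

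\begin{lemma}\label{lem-symbol}
Fix $b_0$ and let $b(\lambda)\leq b_0$. Then $\tilde M_\lambda(n,n')=0$ for $|n-n'|>2b_0$. As $d\to\infty$, we have uniformly in $n$ and $n'$
\[
 \tilde M_\lambda(n,n')=f_\lambda(n)\,q_\lambda(n'-n)+o(d^{a+b/2}).
\]
\end{lemma}

\begin{proof}
A type $\theta$ contributes $\sqrt{z(n)z(n')}/|\Aut\theta|$. Suppose it has $p$ real ramification points. Then $|n-n'|\leq2p\leq 2b_0$. The paths and cycles that stand for ramification points have $2p$ ends and $a+b-p$ edges in total. So $z(n)z(n')/(o_1!\,2^{c_1}c_1!)^2$ is a product of $2p$ factors $n+O(1)$ and $a+b-p$ factors $d-n+O(1)$. Its square root is $o(d^{a+b/2})$ if $p<a$, and it is $n^a(d-n)^{b/2}+o(d^{a+b/2})$ if $p=a$.

For $p=a$, the remaining factors of $1/|\Aut\theta|$ are $\aut(\lambda)^{-1}\prod_j2^{-u_j-v_j}\binom{u_j+v_j}{u_j}$. Their sum over the types with given $n'-n$ is $q_\lambda(n'-n)/\aut(\lambda)$. Some of these types may not exist when $n$ or $d-n$ is bounded, but then $f_\lambda(n)=o(d^{a+b/2})$.
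\end{proof}

We will use the following standard estimate, which comes from the largest eigenvalue $2\cos\frac{\pi}{j+1}$ of a path with $j$ vertices. For large $d$, a walk with $E$ independent uniform steps $\pm2$ stays within distance $\sqrt d$ of its start, and ends there if $E$ is even, with probability at least
\begin{equation}\label{eq-window}
 d^{-1}e^{-CE/d}.
\end{equation}

\begin{theorem}[Sharp bounds for real Hurwitz numbers]\label{thm-extremal}
Fix $b_0$, and let $d\to\infty$ and $N/(d\log d)\to\infty$. Let $\lambda_1,\dots,\lambda_N$ be profiles with $1\leq b(\lambda_t)\leq b_0$ and $\sum b(\lambda_t)$ even, at least $10^5d\log d$ of which are simple. Then, over all positions of $N$ real branch points with these profiles,
\[
 \min H(\Lambda)=e^{o(N)}\max_{0\leq x\leq d}\;\prod_{t=1}^Nf_{\lambda_t}(x),\qquad
 \max H(\Lambda)=e^{o(N)}\prod_{t=1}^N\;\max_{0\leq x\leq d}f_{\lambda_t}(x).
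\]
\end{theorem}

\begin{proof}
Since $d!=e^{o(N)}$, theorem \ref{thm-mass} lets us replace $H(\Lambda)$ by $\tr\prod\tilde M_{\lambda_t}$. Put $A_\lambda=\aut(\lambda)d^{-a-b/2}\tilde M_\lambda$ and $F_\lambda(\xi)=\xi^a(1-\xi)^{b/2}$. The $A_\lambda$ are nonnegative band matrices with entries $F_\lambda(n/d)q_\lambda(n'-n)+o(1)$, and only boundedly many different ones occur. Any product of functions $F_\lambda$ has its maximum in $[\frac2{2+b_0},\frac23]$. Fix a compact interval $K\subset(0,1)$ which contains this interval in its interior, and outside of which every $F_\lambda$ is less than $4^{-b_0}$. For $n/d\in K$ we have $A_\lambda(n,n')\geq(1-o(1))F_\lambda(n/d)q_\lambda(n'-n)$.

\emph{The bounds hold in every position.} The trace is a sum over closed paths of levels. The product of the $q_{\lambda_t}$ is the law of a walk with one step $\pm2$ for each even part. The number of these steps is at most $b_0N$, and it is even because $\sum b(\lambda_t)$ is. Let $\xi$ maximize $\prod F_{\lambda_t}$, and keep only the paths that start at the level nearest to $\xi d$ and stay within $\sqrt d$ of it. By \eqref{eq-window},
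\[
 \tr\prod A_{\lambda_t}\geq e^{-o(N)}\prod F_{\lambda_t}(\xi).
\]
On the other hand, the row sums of $A_\lambda$ are at most $\max F_\lambda+o(1)$. So the trace is at most $e^{o(N)}\prod\max F_{\lambda_t}$.

\emph{The upper bound is attained.} Arrange equal profiles in consecutive groups, and set aside $d$ simple points to follow each group. During the group with profile $\lambda$, keep the paths that stay within $\sqrt d+4$ of the maximum point of $f_\lambda$. During the next $d$ simple points, follow one fixed path inside $dK$ to within distance $4$ of the maximum point for the next group. After the last group, return to the starting level, which is possible by parity. These transitions cost a factor $e^{-O(d)}$. By \eqref{eq-window}, the trace is at least $e^{-o(N)}\prod\max F_{\lambda_t}$.

\emph{The lower bound is attained.} Suppose $\lambda$ occurs $N_\lambda$ times. Place its $i$th copy at the point $i/N_\lambda$ of the unit interval, breaking ties arbitrarily. Then any $j$ consecutive branch points include $jN_\lambda/N+O(1)$ copies of $\lambda$. Put $F=\prod_\lambda F_\lambda^{N_\lambda/N}$, and note that $\max F\geq F(\frac12)\geq 2^{-3b_0/2}$.

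Divide the branch points into blocks of length $j=\lfloor\sqrt d\rfloor$. The level changes by $O(\sqrt d)$ within a block. So the row $n$ of the product over a block has sum at most $\prod(F_{\lambda_t}(n/d)+o(1))$, where $t$ runs over the block. This is at most $(\max F+o(1))^j$. For $n/d\in K$ the reason is that the $F_\lambda$ are bounded below on $K$, and for $n/d\notin K$ it is the choice of $K$. The product over an incomplete last block has row sums at most $1$. Hence the trace is at most $e^{o(N)}(\max F)^N$.
\end{proof}

\begin{example}
For $N$ simple branch points we get $H(\Lambda)=e^{o(N)}\big(2(d/3)^{3/2}\big)^N$. The logarithm of the lower bound in \cite{DLLY26} grows like $N\log d$, so the true logarithm is larger by a factor $3/2$.

For $N/2$ simple and $N/2$ triple branch points, the best lower bound is
\[
 e^{o(N)}\Big(\big(\tfrac47\big)^2\big(\tfrac37\big)^{3/2}d^{7/2}\Big)^{N/2}.
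\]
The maximum is larger by a factor $(7^{7/2}/864)^{N/2+o(N)}$, where $7^{7/2}/864=1.0503\ldots$ Thus moving the branch points changes the count exponentially.
\end{example}

\section{The topology of the real locus}\label{sec-topology}

An \emph{oval} of a cover is a connected component of $X(\R)$. Its \emph{degree} is the absolute value of the degree of its map to $\P^1_\R$. We write $k$ for the number of ovals, $k_0$ for the number of ovals of degree $0$, and $\alpha$ for the partition formed by the nonzero degrees. These data enter Natanzon's classification of real meromorphic functions \cite{Nat04}. We always have $|\alpha|\equiv d\bmod 2$. In this section $\ell$ denotes a nonnegative integer with $\ell\equiv d\bmod2$, and $\ell_0\in\{0,1\}$ is the smallest one. Note that our source curve is random, in contrast to the random covers of a fixed real curve studied in \cite{Anc20}.

\subsection{Counting by topological type}

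Fix compatible types. To a branch point with left level $n$ and $j$ local maxima, attach the numbers $n,n-2,\dots,n-2j+2$. Let $\mathcal N$ be the multiset of all these numbers. Put
\[
 \Phi_\ell(x)=\prod_{n\in\mathcal N}\frac{(n-\ell)(n+\ell+x-2)}{n(n-1)}
\]
if every real branch point has at least $\ell$ real preimages of odd local degree, and $\Phi_\ell(x)=0$ otherwise. Let $z_\alpha$ be the order of the centralizer of a permutation of cycle type $\alpha$.

\begin{lemma}\label{lem-harmonic}
In the local model with fixed types, we have for every partition $\alpha'$ of $\ell$
\[
 \E\big[x^{k_0}\mathbf 1_{\alpha=\alpha'}\big]=\frac{\Phi_\ell(x)-\Phi_{\ell+2}(x)}{z_{\alpha'}} .
\]
\end{lemma}

\begin{proof}
We use the action of Brauer diagrams on tensors, see \cite{Ram95}. Both sides are polynomials in $x$, so we may assume that $x\geq2d$ is an integer. Attach a copy of $\R^x$ to each strand. Let a local maximum act by the scalar product, a local minimum by inserting $\sum e_i\otimes e_i$, and a point of odd local degree by the identity. The bijections permute the tensor factors. Over one chosen point, apply a matrix $U\in O(x)$ to every strand. Going once around $\P^1_\R$ gives an endomorphism of a tensor power of $\R^x$. Since $U^T=U^{-1}$, an oval of degree $j$ contributes a factor $\tr U^j$ to its trace. So the trace is $x^{k_0}p_\alpha(U)$, where $p_\alpha$ is the power sum symmetric function.

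Averaging over the bijections replaces them by the projections onto symmetric tensors. We identify a symmetric tensor of order $n$ with a homogeneous polynomial of degree $n$ in $y\in\R^x$. A maximum then acts as $\Delta/(n(n-1))$, with $\Delta$ the Laplacian, and a minimum acts as multiplication by $|y|^2$. The polynomials of degree $n$ decompose as $\bigoplus_{\ell\leq n}|y|^{n-\ell}\mathcal H_\ell$, where $\mathcal H_\ell$ is the space of harmonic polynomials of degree $\ell$, and
\[
 \Delta\big(|y|^{n-\ell}f\big)=(n-\ell)(n+\ell+x-2)\,|y|^{n-\ell-2}f\qquad\text{for }f\in\mathcal H_\ell .
\]
So the averaged operator acts on the summand $\mathcal H_\ell$ as $\Phi_\ell(x)U$. The character of $\mathcal H_\ell$ is $h_\ell-h_{\ell-2}$, where $h_\ell=\sum_{|\alpha'|=\ell}p_{\alpha'}/z_{\alpha'}$. Hence
\[
 \E\big[x^{k_0}p_\alpha(U)\big]=\sum_\ell\big(\Phi_\ell(x)-\Phi_{\ell+2}(x)\big)h_\ell(U).
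\]
The functions $p_1,\dots,p_d$ are algebraically independent on $O(x)$, so we can compare coefficients.
\end{proof}

Summing over $\alpha'$ and using $\sum_{|\alpha'|=\ell}1/z_{\alpha'}=1$, we obtain:

\begin{corollary}\label{cor-laws}
In the local model with fixed types, the following statements hold.
\begin{enumerate}
\item Given $|\alpha|=\ell$, the partition $\alpha$ is distributed as the cycle type of a uniform element of $\mathbb S_\ell$.
\item $\Pr(|\alpha|\geq\ell)=\Phi_\ell(1)$, which is $0$ or $\prod_{n\in\mathcal N}\big(1-\frac{\ell(\ell-1)}{n(n-1)}\big)$.
\item $k_0$ is distributed as a sum of independent Bernoulli variables with means $1/(n-1+\ell_0)$, $n\in\mathcal N$.
\end{enumerate}
\end{corollary}

By a \emph{simple cover} we mean one whose $r=2g-2+2d$ branch points are all real and simple. Let $J_\ell(x)$ be the matrix indexed by the levels $\ell,\ell+2,\dots,d$ whose nonzero entries are
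\[
 J_\ell(x)(n,n-2)=\frac{(n-\ell)(n+\ell+x-2)}2,\qquad J_\ell(x)(n,n+2)=\frac{d-n}2 .
\]
For $\ell>d$ it is empty and its powers have trace $0$.

\begin{theorem}[Real Hurwitz numbers of a given topological type]\label{thm-types}
Let $H(k_0,\alpha)$ be the weighted number of simple covers of degree $d$ and genus $g$ with invariants $k_0$ and $\alpha$. Define $H^*(k_0,\alpha)$ by
\[
 \sum_{k_0}H^*(k_0,\alpha)\,x^{k_0}=\frac{\tr J_{|\alpha|}(x)^r-\tr J_{|\alpha|+2}(x)^r}{d!\;z_\alpha}.
\]
If $r\geq10^5d\log d$, then $\sum_{k_0,\alpha}|H(k_0,\alpha)-H^*(k_0,\alpha)|\leq e^{-r/(10^4d)}\sum_{k_0,\alpha}H^*(k_0,\alpha)$.
\end{theorem}

\begin{proof}
Compatible types are closed paths of levels. By example \ref{ex-matrices}, the sum of their weights multiplied by $\Phi_\ell(x)$ is $\tr J_\ell(x)^r$. Now apply lemma \ref{lem-harmonic} and theorem \ref{thm-mass}.
\end{proof}

\begin{example}
For $d=3$ and $\alpha=(1)$, the polynomial in the theorem is $\frac13(x+2)^{r/2}$. Here the walk alternates between the identity and transpositions, and an oval of degree $0$ appears whenever two successive transpositions agree. So the exact count is $\frac13\big((x+2)^{r/2}+2(x-1)^{r/2}-3x^{r/2}\big)$.
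\end{example}

\subsection{The number of ovals}

Consider $r$ consecutive simple branch points in the local model, and fix the levels at the two ends. If $h_t$ is the higher of the two levels of the step $t$, then a path of levels has probability proportional to its \emph{weight} $\prod_t\beta(h_t)$, where
\[
 \beta(n)=\tfrac12\sqrt{n(n-1)(d-n+2)}.
\]
On the interval $[2,d]$, this function takes its maximum $\beta_*$ at a point $n_*=2d/3+O(1)$. Since $(\log\beta)''\leq-1/d^2$, we have
\begin{equation}\label{eq-beta}
 \beta(n)\leq\beta_*\exp\Big(-\frac{(n-n_*)^2}{2d^2}\Big).
\end{equation}

\begin{lemma}\label{lem-levels}
Let $d\to\infty$ and $r/(d\log d)\to\infty$. Then, uniformly in the levels at the ends,
\[
 \E\sum_{t=1}^r\Big|\frac1{h_t-1+\ell_0}-\frac3{2d}\Big|=o(r/d).
\]
\end{lemma}

\begin{proof}
Put $w=1+r/d^2$ and $Q=\sum_t(h_t-n_*)^2/(2d^2)$. Consider the paths which go monotonically from both ends to the level nearest to $n_*$, and stay within $\sqrt d$ of it in between. We have $\beta(n)/\beta_*\geq c\,\frac nd\big(\frac{d-n+2}d\big)^{1/2}$ for all $n$, and $\beta(n)/\beta_*\geq1-C/d$ in the window. By $d!\geq(d/e)^d$ and \eqref{eq-window}, these paths have total weight at least $e^{-Cdw}(2\beta_*)^r$. There are at most $2^r$ paths altogether, so \eqref{eq-beta} gives
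\begin{equation}\label{eq-Q}
 \E\,e^Q\leq e^{Cdw},\qquad\text{and hence}\qquad\E\,Q\leq Cdw .
\end{equation}
Fix $0<\varepsilon<1/4$ such that $\beta(n)\leq\beta(n')/4$ whenever $n\leq\varepsilon d$ and $n'\in[d/2,3d/4]$. A step with $h_t>\varepsilon d/2$ contributes at most $C(|h_t-n_*|+1)/d^2$ to our sum. By Cauchy--Schwarz and \eqref{eq-Q}, these steps contribute at most $C\sqrt{rw/d}+Cr/d^2=o(r/d)$ in expectation.

Let $A$ be the event that the path visits $[d/2,3d/4]$. Outside $A$ we have $Q\geq cr$. By \eqref{eq-Q} this has probability at most $e^{-cr/2}$, so it contributes $o(1)$.

Now fix a level $n\leq\varepsilon d/2$, and let $Y$ be the number of visits to $n$. Call the piece of the path between two consecutive visits a \emph{low loop} if it stays at levels at most $\varepsilon d$, and let $Y'$ be the number of low loops. Take a path in $A$ with a marked low loop of length $2j$. Remove the loop and mark the visit to $n$ where it was. At the first visit to $[d/2,3d/4]$, say at level $n'$, insert $j$ copies of $n'\to n'-2\to n'$. The new path lies in $A$, and its weight is larger by a factor of at least $4^{2j}$. The old marked path is determined by the new marked path and the loop, and there are at most $2^{2j}$ loops of length $2j$. Therefore
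\[
 \E[Y'\mathbf 1_A]\leq\sum_{j\geq1}4^{-j}\,\E[Y\mathbf 1_A]=\tfrac13\,\E[Y\mathbf 1_A].
\]
The difference $Y-Y'$ counts the maximal stretches of the path at levels at most $\varepsilon d$ which reach $n$. On $A$, each of them has at least $\varepsilon d/4-1$ steps and so contributes at least $cd$ to $Q$. By \eqref{eq-Q} we get $\E[Y\mathbf 1_A]\leq Cw$. At most $2Y$ steps have $h_t=n$. Summing over $n$, the remaining steps contribute at most $Cw\log d=o(r/d)$.
\end{proof}

\begin{theorem}[The number of ovals]\label{thm-ovals}
Let $d\to\infty$ and $g/(d\log d)\to\infty$, and let $\mu,\nu$ be any partitions of $d$ with $\tilde H_g(\mu,\nu)\neq0$. Then the number of ovals of a random cover counted by $\tilde H_g(\mu,\nu)$ satisfies
\[
 k=(1+o(1))\,\frac{3g}{2d}\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
There are $r=2g+O(d)$ consecutive simple branch points, so by theorem \ref{thm-mass} we may work in the local model. Of these steps, $r/2+O(d)$ lower the level, and each of those contributes $h_t$ to $\mathcal N$. The points $0$ and $\infty$ each contribute a set of distinct numbers to $\mathcal N$, which adds $O(\log d)$ to
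\[
 S=\sum_{n\in\mathcal N}\frac1{n-1+\ell_0}.
\]
By lemma \ref{lem-levels}, $S=(1+o(1))\,3g/2d$ in probability. By corollary \ref{cor-laws}(c), $k_0$ has mean $S$ and variance at most $S$, given the types. By corollary \ref{cor-laws}(a), $\E(k-k_0)\leq1+\log d=o(g/d)$.
\end{proof}

\subsection{Long ovals}

For a simple cover, we can also describe the ovals that wind around $\P^1_\R$ and those that meet a given fiber. The Poisson--Dirichlet law $\mathrm{PD}(\frac12)$ is the law of the ranked pieces of $[0,1]$ obtained by repeatedly breaking off independent fractions $\xi$ of what is left, where $\Pr(\xi>x)=\sqrt{1-x}$. It is familiar from other models of unoriented loops \cite{BKLM18}.

\begin{theorem}[Degrees and sizes of the ovals]\label{thm-degrees}
Let $d\to\infty$ and $r=2g-2+2d\geq10^5d\log d$. A random simple cover has the following properties.
\begin{enumerate}
\item Uniformly in $\ell\equiv d\bmod2$,
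\[
 \Pr(|\alpha|\geq\ell)=\exp\Big(-\frac{9g}{4d^2}\,\ell(\ell-1)\Big)+o(1).
\]
Up to an error $o(1)$ in total variation, $\alpha$ is the cycle type of a uniform permutation of $|\alpha|$ letters.
\item Fix a real point which is not a branch point. The proportions of its real preimages that lie on the different ovals converge in law to $\mathrm{PD}(\frac12)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we work in the local model. Let $J$ be the symmetric tridiagonal matrix with entries $J(n,n-2)=\beta(n)$, and let $\omega$ be its largest eigenvalue. Testing on the indicator of the levels within $\sqrt d$ of $n_*$ gives $\omega\geq(2-o(1))\beta_*$. Since $r$ is even, a given arc has level $n$ with probability
\[
 \frac{J^r(n,n)}{\tr J^r}\leq\frac{J^{2j}(n,n)}{\omega^{2j}}\qquad\text{for all }2j\leq r .
\]
Fix a small $\varepsilon>0$, let $|n-2d/3|\geq\varepsilon d$, and take $j=\lfloor\varepsilon d/4\rfloor$. A closed path of length $2j$ stays within $\varepsilon d/2$ of $n$. By \eqref{eq-beta}, the probability is at most $e^{-cd}$, where $c$ depends on $\varepsilon$.

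(a) The second statement is corollary \ref{cor-laws}(a). Since $|\mathcal N|=r/2$, corollary \ref{cor-laws}(b) gives $\Pr(|\alpha|\geq\ell)\leq\exp(-r\ell(\ell-1)/2d^2)$. So both sides of the formula tend to $0$ if $\ell>d^{3/4}$, or if $\ell\geq2$ and $r>d^3$. Both are $1$ if $\ell\leq1$. In the remaining case $r\leq d^3$, so with probability $1-o(1)$ all levels are within $\varepsilon d$ of $2d/3$. Then
\[
 \log\Phi_\ell(1)=-(1+O(\varepsilon))\,\frac r2\cdot\frac{9\,\ell(\ell-1)}{4d^2}.
\]
As $r/2\sim g$ and $\varepsilon$ is arbitrary, the formula follows.

(b) The arc containing our point has level $n=(\frac23+o(1))d$ in probability. Remove the strands over this arc. Apart from closed ovals, this leaves $n$ intervals, with $n$ ends on each side of the arc. Let $L$ be the number of intervals with one end on each side.

Traverse the rest of $\P^1_\R$, and follow the number $L'$ of current strands that are connected to the starting side. It starts at $n$, never increases, and ends at $L$. At each of the $r/2$ maxima it drops by $2$ with conditional probability at least $L'(L'-1)/d^2$. Hence $\frac r{d^2}\E[L(L-1)]\leq d$, and $L=o(n)$ in probability.

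Now condition on the intervals, and reveal the uniform bijection over the arc as follows. Pick a uniformly random interval, and call its ends head and tail. Join the head to a uniformly random free end on the other side. If this is the tail, an oval is complete. Otherwise the other end of the attached interval becomes the head, and we continue. After $j$ joins, the next one completes the oval with probability $1/(n-j)$ if head and tail are on different sides, and with probability $0$ otherwise. The head changes sides at every join, with at most $L$ exceptions. So for fixed $x<1$, the oval contains more than $xn$ intervals with probability
\[
 \exp\Big(-\frac12\sum_{j<xn}\frac1{n-j}+o(1)\Big)=\sqrt{1-x}+o(1).
\]
An oval contains as many intervals as points of the fiber. After removing it we are in the same situation with fewer intervals, so the argument can be repeated any fixed number of times.
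\end{proof}

Thus the sum of the degrees of the ovals has order $d/\sqrt g$ as long as $g=o(d^2)$. For $g/d^2\to\infty$, almost every cover has no oval of nonzero degree if $d$ is even, and a single one, of degree $1$, if $d$ is odd.

\subsection{Covers of fixed degree}

For fixed $d$, lemma \ref{lem-harmonic} also controls atypical covers.

\begin{theorem}\label{thm-fixed}
Fix $d\geq3$. For $x>0$, let $\omega(x)$ be the largest eigenvalue of $J_{\ell_0}(x)$. For random simple covers,
\[
 \lim_{g\to\infty}\frac1g\log\E\,x^k=2\log\frac{\omega(x)}{\omega(1)} .
\]
Consequently $k/g$ converges in probability to $2\omega'(1)/\omega(1)$, and deviations of any fixed size are exponentially unlikely. The proportion of covers whose source has the maximal number $g+1$ of ovals is at most $\big(\lfloor d/2\rfloor/\omega(1)\big)^{2g+o(g)}$.
\end{theorem}

\begin{proof}
Write $\Omega_r$ for the set $\Omega$ belonging to $r$ simple branch points. By lemmas \ref{lem-omega} and \ref{lem-harmonic}, the sum of $x^{k_0}$ over $\Omega_r$ is $d!\tr J_{\ell_0}(x)^r$. The matrix has real spectrum and $r$ is even, so this is within a constant factor of $\omega(x)^r$. Also $0\leq k-k_0\leq d$. The tuples that give simple covers form a subset of $\Omega_r$, which yields an upper bound for their sum of $x^k$.

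For the lower bound, take an element of $\Omega_{r-4d}$, forget $\sigma$, and append $4d$ steps. First remove all pairs, then add and remove each of the pairs $\{1,i\}$, repeating one of them as often as necessary, and finally add the pairs of $\gamma_0$. The result is a connected cover. This map is at most $d!$-to-one and changes $k$ by $O(d)$. So the sum of $x^k$ over all simple covers is within a constant factor of $\omega(x)^r$, which proves the limit.

The eigenvalue $\omega(x)$ is simple and hence differentiable in $x$, so Chernoff's bound gives the concentration. Finally, $\Pr(k=g+1)\leq x^{-g-1}\E\,x^k$. Put $m=\lfloor d/2\rfloor$. As $x\to\infty$, the symmetrization of $J_{\ell_0}(x)/\sqrt x$ tends to the tridiagonal matrix with entries $\sqrt{i(m-i+1)}$, $1\leq i\leq m$, whose largest eigenvalue is $m$. So $\omega(x)^2/x\to m^2$, and the last claim follows.
\end{proof}

\begin{example}
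For $d=3,4,5$ we have $\omega(x)^2=x+2$, $4x+4$ and $4x+12$. A typical simple cover of degree $3$, $4$ or $5$ therefore has about $g/3$, $g/2$ or $g/4$ ovals, respectively.
\end{example}

\begin{thebibliography}{BKLM18}

\bibitem[AN06]{AN06} A.~Alexeevski and S.~Natanzon, \emph{Noncommutative two-dimensional topological field theories and Hurwitz numbers for real algebraic curves}, Selecta Math. (N.S.) \textbf{12} (2006).

\bibitem[Anc20]{Anc20} M.~Ancona, \emph{Random real branched coverings of the projective line}, arXiv:2001.04220.

\bibitem[BKLM18]{BKLM18} J.~E.~Bj\"ornberg, M.~Kotowski, B.~Lees and P.~Mi{\l}o\'s, \emph{The interchange process with reversals on the complete graph}, arXiv:1812.03301.

\bibitem[Cad05]{Cad05} A.~Cadoret, \emph{Counting real Galois covers of the projective line}, Pacific J. Math. \textbf{219} (2005).

\bibitem[DSC93]{DSC93} P.~Diaconis and L.~Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. \textbf{21} (1993).

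\bibitem[DS81]{DS81} P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981).

\bibitem[Din20]{Din20} Y.~Ding, \emph{On the lower bounds for real double Hurwitz numbers}, arXiv:2010.00899.

\bibitem[DLLY26]{DLLY26} Y.~Ding, K.~Li, H.~Liu and D.~Yan, \emph{The uniform asymptotics for real double Hurwitz numbers with triple ramification II: lower bounds and asymptotics}, arXiv:2602.04191.

\bibitem[ER17]{ER17} B.~El Hilany and J.~Rau, \emph{Signed counts of real simple rational functions}, arXiv:1712.05639.

\bibitem[GMR16]{GMR16} M.~Guay-Paquet, H.~Markwig and J.~Rau, \emph{The combinatorics of real double Hurwitz numbers with real positive branch points}, Int. Math. Res. Not. IMRN (2016), arXiv:1409.8095.

\bibitem[IZ18]{IZ18} I.~Itenberg and D.~Zvonkine, \emph{Hurwitz numbers for real polynomials}, Comment. Math. Helv. \textbf{93} (2018), arXiv:1609.05219.

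\bibitem[KLN18]{KLN18} M.~Kazarian, S.~Lando and S.~Natanzon, \emph{On framed simple purely real Hurwitz numbers}, arXiv:1809.04340.

\bibitem[LT26]{LT26} B.~Louf and L.~Teyssier, \emph{Very high genus double Hurwitz numbers via mixing times}, arXiv:2610.16818.

\bibitem[MR15]{MR15} H.~Markwig and J.~Rau, \emph{Tropical real Hurwitz numbers}, Math. Z. \textbf{281} (2015), arXiv:1412.4235.

\bibitem[Nat04]{Nat04} S.~M.~Natanzon, \emph{Moduli of Riemann surfaces, real algebraic curves, and their superanalogs}, Transl. Math. Monogr. 225, Amer. Math. Soc., 2004.

\bibitem[Ram95]{Ram95} A.~Ram, \emph{Characters of Brauer's centralizer algebras}, Pacific J. Math. \textbf{169} (1995).

\bibitem[Rau19]{Rau19} J.~Rau, \emph{Lower bounds and asymptotics of real double Hurwitz numbers}, Math. Ann. \textbf{375} (2019), 895--915.

\end{thebibliography}

\end{document}
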